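# The polyatomic Boltzmann equation in the energy space: classification of solutions, Lipschitz stability and exponential contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the space homogeneous Boltzmann equation for a polyatomic gas for every hard-potential exponent $\gamma>0$ and every initial measure of finite mass and energy. For positive kernels, the solutions with a given datum are in bijection with the nondecreasing left-continuous energy profiles. The conservative flow is Lipschitz in the energy norm. On densities with the same mass, momentum and energy, it contracts exponentially at every rate below the linearized spectral gap. The main tool is a coercivity estimate for differences of solutions in a norm of order below the energy.

## 1. Setting and results

### 1.1 The equation

We use the model of Gamba and Pavić-Čolić [1] with molecular mass $1$. States are $x=(v,I)$ and $y=(v_*,I_*)$ in $Z=\mathbb R^3\times[0,\infty)$. Put $V=\frac12(v+v_*)$ and $E=\frac14|v-v_*|^2+I+I_*$. For $\omega=(\sigma,r,R)\in S^2\times[0,1]^2$ and a fixed $\alpha>-1$, let
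$$x'=\big(V+\sqrt{RE}\,\sigma,\ r(1-R)E\big),\qquad y'=\big(V-\sqrt{RE}\,\sigma,\ (1-r)(1-R)E\big),$$
$$d\omega=(r(1-r))^\alpha(1-R)^{2\alpha+1}R^{1/2}\,d\sigma\,dr\,dR .$$
With $\Delta\phi=\phi(x')+\phi(y')-\phi(x)-\phi(y)$, the collision operator is
$$\langle Q(f),\phi\rangle=\frac12\iiint\Delta\phi\;B(x,y,\omega)\,d\omega\,f(dx)f(dy).$$

Let $w(x)=1+\frac12|v|^2+I$. Write $w,w_*,w',w'_*$ for its values at $x,y,x',y'$, and $W=w+w_*=w'+w_*'$. The norm $\|h\|_k=\int w^k\,d|h|$ defines the space $\mathcal M_k$ of measures and its subspace $L^1_k$ of densities. As in [1], $\|f\|_1$ is mass plus energy. Set
$$\mathbf m(f)=\int(1,v,w)\,df,\qquad \mathcal K_A=\{f\ge0:\ \|f\|_0\ge1/A,\ \|f\|_1\le A\}.$$

Fix $\gamma>0$ and put $a=\gamma/2$. We use three hypotheses.

* **(H)** $B\ge0$ is Borel and invariant under $(x,y,\sigma,r)\mapsto(y,x,-\sigma,1-r)$. Moreover $B=E^a\beta_{x,y}(\omega)$, where $\{\beta_{x,y}\}$ is uniformly integrable in $L^1(d\omega)$ and $\inf_{x,y}\int\beta_{x,y}\,d\omega>0$.
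* **(P)** $\sup_{x,y}\int 1_{\{\beta_{x,y}<\varepsilon\}}\,d\omega\to0$ as $\varepsilon\to0$.
* **(R)** The measure $I^\alpha I_*^\alpha B\,d\omega\,dx\,dy$ is invariant under the involution exchanging pre- and post-collisional variables.

The kernels of [1] lie between the two functions
$$d^{lb/ub}(r)\,e^{lb/ub}(R)\,b(\hat u\cdot\sigma)\,\big(|v-v_*|^\gamma+(I+I_*)^{\gamma/2}\big),\qquad \hat u=\frac{v-v_*}{|v-v_*|},$$
whose prefactors are $d\omega$-integrable and nonzero. They all satisfy (H), with $\beta=1$ on the null set $v=v_*$. They satisfy (R) by microreversibility. They satisfy (P) whenever $b,d^{lb},e^{lb}>0$ a.e. This covers all three models of [1] when $b>0$ a.e.

A **solution** is a measurable family $(f_t)_{t\ge0}$ of nonnegative measures such that $\sup_{t\le T}\|f_t\|_1+\int_0^T\|f_t\|_a\,dt<\infty$ for all $T$, and
$$\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t\langle Q(f_s),\phi\rangle\,ds$$
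for all $t$ and all bounded Borel $\phi$. The condition on $\|f_t\|_a$ makes the collision term integrable, and is automatic if $\gamma\le2$. A solution is **conservative** if $\|f_t\|_1$ is constant.

### 1.2 Best previously known results

Gamba and Pavić-Čolić [1] proved existence and uniqueness for $\gamma\in(0,2]$ and data in $L^1_{k_*}$, where $k_*\ge1+\gamma$ depends on the kernel and can be large.

The best Cauchy theorem I know is due to Alonso, Čolić and Gamba [2, Theorem 7.2]; see also [3]. It treats $\gamma\in(0,2]$ and densities with a finite moment of order strictly above the energy. Uniqueness holds among solutions having such a moment.

Integrability and regularity are studied in [3, 4]. Convergence to equilibrium is known on the torus near a Maxwellian [5] and for small relative entropy [6].

For the *monatomic* cutoff equation with $\gamma\le2$, more is known:

* Finite energy suffices for existence and uniqueness of conservative solutions (Mischler–Wennberg [7]; Lu–Mouhot [8] for measures).
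* The stability estimate of [8] in the energy norm has the modulus $\varepsilon+\varepsilon^{1/3}+\int_{|v|>\varepsilon^{-1/3}}|v|^2df_0$, which depends on the tail of the datum.
* Solutions with increasing energy exist (Lu–Wennberg [9]).
* Exponential relaxation holds under further conditions on the kernel [10], [8, part II].

### 1.3 New results

Let $f_0\in\mathcal M_1$ be nonnegative and nonzero. An **energy profile** is a nondecreasing left-continuous function $\mathcal E:[0,\infty)\to\mathbb R$ with $\mathcal E(0)=\|f_0\|_1$.

**Theorem 1.** *Assume (H), with any $\gamma>0$.*

1. *Every solution conserves mass and momentum, and $t\mapsto\|f_t\|_1$ is an energy profile. If $f_0$ is a density, so is $f_t$.*
2. *Every energy profile is attained by a solution with datum $f_0$.*
3. *Exactly one solution with datum $f_0$ satisfies $\|f_t\|_1\le\|f_0\|_1$ for all $t$. It is conservative and lies in $C([0,\infty);\mathcal M_1)\cap C^1((0,\infty);\mathcal M_k)$ for all $k$. If $f_0\in\mathcal K_A$ and $k>1$, then*
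$$\|f_t\|_k\le C(B,A,k)\,\big(1+t^{-(k-1)/a}\big).\tag{1}$$

**Theorem 2.** *Assume (H) and (P).*

1. *For each $f_0$, the map from solutions to energy profiles is a bijection.*
2. *Conservative solutions with data in $\mathcal K_A$ satisfy*
$$\|f_t-g_t\|_1\le Ce^{Ct}\|f_0-g_0\|_1,\qquad C=C(B,A).$$

Let $M=c\,I^\alpha e^{-(|v-v_0|^2/2+I)/\Theta}$ be a Maxwellian. Put
$$d\Sigma=M(x)M(y)B\,d\omega\,dx\,dy,\qquad \mathcal D(\varphi)=\frac14\int(\Delta\varphi)^2d\Sigma.$$
The spectral gap $\lambda_*$ is the infimum of $\mathcal D$ over unit vectors of $L^2(M)$ orthogonal to $1,v,w$.

**Theorem 3.** *Assume (H), (P) and (R). Then $\lambda_*>0$. For each $\lambda\in(0,\lambda_*)$ there is $C=C(B,M,\lambda)$ such that any two conservative solutions with $f_0,g_0\in L^1_1$ and $\mathbf m(f_0)=\mathbf m(M)$ satisfy*
$$\|f_t-g_t\|_1\le Ce^{-\lambda t}\|f_0-g_0\|_1+C\,|\mathbf m(f_0)-\mathbf m(g_0)|\qquad(t\ge0).$$
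*In particular, $\|f_t-M\|_1\le Ce^{-\lambda t}\|f_0-M\|_1$, with no smallness or entropy assumption.*

Theorem 1 removes the extra moment, the restriction to densities and the restriction $\gamma\le2$ from the Cauchy theorems of [1, 2] for a single polyatomic gas. Its second part shows that uniqueness fails without an energy condition.

To my knowledge, Theorem 2 and the two-solution estimate of Theorem 3 have no known counterpart even in the monatomic theory. Their proofs use the exchange of internal energy and do not cover the monatomic equation. The constant $C$ in Theorem 3 is obtained by compactness and is not explicit.

## 2. Preliminaries

In Sections 2–4, constants $c,C>0$ depend only on $B$, $A$ and the moment indices, unless indicated. By Chebyshev's inequality,
$$p(\{w\le2A^2\})\ge1/(2A)\qquad(p\in\mathcal K_A).\tag{2}$$
Let $\Gamma_{x,y}(S)=\int1_S(x')B\,d\omega$ and $\nu_f(x)=\iint B\,d\omega\,f(dy)$. Then $Q(f)=Q^+(f)-\nu_ff$, where $Q^+(f)=\iint\Gamma_{x,y}\,f(dx)f(dy)$. We write $|S|$ for Lebesgue measure.

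**Lemma 4.**

(a) *Always $E\le W$. If $w\ge4w_*$, then $E\ge w/8$ and $\int1_{\{w',w'_*\ge cw\}}B\,d\omega\ge cw^a$.*

(b) *If $E>0$, the map $\omega\mapsto x'=(v',I')$ is injective off a null set and sends $d\omega$ to*
$$2E^{-2\alpha-5/2}\,I'^{\,\alpha}\,\big(E-|v'-V|^2-I'\big)^\alpha\,1_{\{|v'-V|^2+I'<E\}}\,dv'dI'.\tag{3}$$

(c) *For each $\varepsilon>0$ there is $\eta>0$ such that $|S|\le\eta$ implies $\Gamma_{x,y}(S)\le\varepsilon W^a$ for all $x,y$.*

*Proof.* (a) We have $W=2+|V|^2+E$ and
$$E\ge\tfrac18|v|^2-\tfrac14|v_*|^2+I\ge\tfrac14w-\tfrac12w_*.$$
Also $w',w'_*\ge\min(r,1-r)(1-R)E$. By uniform integrability, the set where $\min(r,1-r)(1-R)$ is below a small constant carries at most half of $\int\beta_{x,y}\,d\omega$.

(b) The parameters are recovered from $v'-V=\sqrt{RE}\sigma$ and $I'=r(1-R)E$. The Jacobian is given by
$$dv'dI'=\tfrac12E^{5/2}(1-R)R^{1/2}\,d\sigma\,dr\,dR.$$

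(c) If $E\le E_0$, then $\Gamma_{x,y}(Z)\le CE_0^a\le\varepsilon$ for small $E_0$. If $E\ge E_0$, the Jacobian shows that $\{\omega:x'\in S\}$ has uniformly small $d\omega$-measure as $|S|\to0$. Now use uniform integrability. ∎

Define $\langle L_ph,\phi\rangle=\iiint\Delta\phi\,B\,d\omega\,h(dx)p(dy)$. Then $Q(f)=\frac12L_ff$ and
$$\|L_ph\|_k\le C\big(\|p\|_0\|h\|_{k+a}+\|p\|_{k+a}\|h\|_0\big).\tag{4}$$
For two solutions $f,g$ we always write $h=f-g$ and $p=(f+g)/2$, so that $\partial_th=L_ph$.

By Lemma 4, $Q^+$ is absolutely continuous. Since $f_t\le f_0+\int_0^tQ^+(f_s)\,ds$, densities remain densities. In general $f_t$ and $g_t$ lie in the separable space $L^1(\pi)$, where $\pi=dx+f_0+g_0$. By (4), the equation holds as a Bochner integral identity in $\|\cdot\|_k$ on any time interval where $\|f_t\|_{k+a}$ is integrable.

We often use the following **chain rule**. Let $N$ be convex and Lipschitz on a Banach space, and let $h_t=h_0+\int_0^t\dot h_s\,ds$. Then $N(h_t)$ is absolutely continuous. For a.e. $t$, its derivative equals $\langle\dot h_t,\phi\rangle$ for every subgradient $\phi$ of $N$ at $h_t$. Indeed, $s\mapsto N(h_s)-\langle h_s,\phi\rangle$ is minimal at $s=t$.

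**Lemma 5.** *Let $\partial_th=L_ph$ with $p_t\in\mathcal K_A$, on an interval where all moments of $h$ and $p$ are locally bounded. Then, for a.e. $t$,*
$$\tfrac d{dt}\|h\|_k\le C\|h\|_a+C\|p\|_{k+a}\|h\|_0\qquad(k=0,1),\tag{5}$$
$$\tfrac d{dt}\|h\|_k\le-c\|h\|_{k+a}+C\|p\|_{k+a}\|h\|_0\qquad(k>1).\tag{6}$$

*Proof.* Testing with $w^k\operatorname{sgn}h$ gives
$$\tfrac d{dt}\|h\|_k\le\iiint\big(w'^k+w_*'^k-w^k+w_*^k\big)B\,d\omega\,|h|(dx)p(dy).$$
The bracket equals $2w_*^k$ for $k=0,1$. This gives (5).

For $k>1$ we have $w'^k+w_*'^k\le W^k-c'w^k1_{\{w',w'_*\ge cw\}}$ and
$$W^a(W^k-w^k+w_*^k)\le C(w^{k+a-1}w_*+w_*^{k+a}).$$
By (2) and Lemma 4(a), the derivative is at most
$$-c\int_{w\ge8A^2}w^{k+a}\,d|h|+C\|h\|_{k+a-1}+C\|p\|_{k+a}\|h\|_0.$$
Young's inequality and $\|p\|_{k+a}\ge1/A$ give (6). ∎

## 3. Proof of Theorem 1

### 3.1 Moments

For $f\in\mathcal K_A\cap\mathcal M_a$ and $s\ge1$, we claim that
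$$\langle Q(f),w\wedge s\rangle\ge c\,s\int_{w\ge Cs}w^a\,df-C\int_{w\ge s/2}w^a\,df.\tag{7}$$
To see this, write
$$\Delta(w\wedge s)=\big[w'\wedge s+w'_*\wedge s-W\wedge s\big]-\big[w\wedge s+w_*\wedge s-W\wedge s\big].$$
The first bracket is nonnegative and equals $s$ when $w',w_*'\ge s$. By (2) and Lemma 4(a), it yields the first term of (7). The second bracket is at most $(w\wedge w_*)1_{\{W>s\}}$, and yields the second term.

Let $f$ be a solution. Mass is conserved, so $f_t\in\mathcal K_A$ on $[0,T]$ for some $A$. Integrate (7) in time and let $s\to\infty$. The last term vanishes by dominated convergence, so $\|f_t\|_1$ is nondecreasing. It is also lower semicontinuous, being the supremum of the continuous functions $\langle f_t,w\wedge s\rangle$. Hence it is left-continuous.

For $0<k<1$, integrate (7) over $[0,T]$ and then against $s^{k-2}ds$ on $[1,\infty)$. This gives
$$c\int_0^T\|f_t\|_{k+a}\,dt\le C+C\int_0^T\|f_t\|_a\,dt<\infty.$$
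By Young's inequality,
$$\int_0^T\|f_t\|_{k+a}\,dt\le C(1+T)\qquad(0<k<1).\tag{8}$$
With $k=1/2$, this allows the test function $v$. Part 1 follows.

Now let $f$ be conservative and $k>1$. Since $(w-s)_+=w-w\wedge s$, inequality (7) bounds the increments of $\langle f_t,(w-s)_+\rangle$ from above. We have
$$\int_1^\infty(w-s)_+s^{k-2}ds=\frac{w^k}{k(k-1)}-\frac w{k-1}+\frac1k .$$
Tonelli's theorem therefore gives the following inequality in $[0,\infty]$:
$$\|f_t\|_k+c\int_\tau^t\|f\|_{k+a}\le\|f_\tau\|_k+C\int_\tau^t\|f\|_{k+a-1}.\tag{9}$$

By (8), $\|f\|_j\in L^1_{\rm loc}(0,\infty)$ for some $j>\max(1,a)$. Applying (9) with $k=\min(j,j+1-a)$ gives the same statement for $j+\min(a,1)$. By induction and (9), all moments are locally bounded on $(0,\infty)$. By (4), $f\in C^1((0,\infty);\mathcal M_k)$ for all $k$.

Differentiating (9) and using the inequalities of Young and Hölder, we get
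$$\tfrac d{dt}\|f\|_k\le C-c\|f\|_k^{1+a/(k-1)}.$$
This implies (1). Finally, $\|f_t-f_0\|_1=2\int w\,d(f_0-f_t)_+\to0$ as $t\to0$, because $(f_0-f_t)_+\le f_0$ and $\|f_t-f_0\|_0\to0$.

### 3.2 Uniqueness of conservative solutions

We extend the argument of [7] by a smoothing estimate for the difference. Let $f,g$ be conservative solutions in $\mathcal K_A$. Let $0<t\le1$ and $Y(t)=\sup_{s\le t}\|h_s\|_1$. By (6) and (1),
$$\tfrac d{dt}\big(t^2\|h\|_{1+a}\big)\le\int(2tw^a-ct^2w^{2a})\,w\,d|h|+C\|h\|_0\le C\|h\|_1 .$$
Since $t^2\|h_t\|_{1+a}\to0$ as $t\to0$ by (1), we obtain
$$\|h_t\|_{1+a}\le CY(t)/t.\tag{10}$$

Put $\rho=\min(1,1/a)$. Interpolation and (1) give $\|h_t\|_a\le Ct^{\rho-1}Y(t)$ and $\|p_t\|_a\le Ct^{\rho-1}$.

Suppose $h_0=0$. Then (5) with $k=0$ gives $\|h_t\|_0\le Ct^\rho Y(t)$. Next, (5) with $k=1$ and $\|p_t\|_{1+a}\le C/t$ gives $Y(t)\le Ct^\rho Y(t)$. So $h=0$ on an interval whose length depends only on $B$ and $A$. Iterating gives $h\equiv0$.

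### 3.3 Existence with a prescribed profile

We use weak compactness, as in Arkeryd [11], with Lemma 4(c) in place of an entropy bound. Let $q_n\ge0$ be a density supported in $\{\sqrt n\le w\le2\sqrt n\}$ with $\|q_n\|_1=1$. Start from $f_01_{\{w\le\sqrt n\}}$ and solve
$$\partial_tf^n=Q(\tilde f^n),\qquad\tilde f^n=f^n1_{\{w\le n\}},$$
adding $\big(\mathcal E(\frac in)-\mathcal E(\frac{i-1}n)\big)q_n$ at each time $i/n$, $i\ge1$.

Between these times this is a locally Lipschitz ODE in $L^1(\pi)$. Its gain term is positive, its loss rate is bounded, and it conserves mass and energy. It therefore has a global nonnegative solution, supported in $\{w\le2n\}$. By left continuity, $\|f^n_t\|_1\to\mathcal E(t)$ for every $t$.

Fix $T$, and fix $k\in(0,1)$ with $k+a>1$. For large $n$ and $t\le T$, all $\tilde f^n_t$ lie in one set $\mathcal K_A$. The additions only increase $\langle f^n,w\wedge s\rangle$, so the proof of (8) gives
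$$\int_0^T\|\tilde f_t^n\|_{k+a}\,dt\le C_T.\tag{11}$$
Integrating (7) against $ds$ and using Young's inequality gives $\langle Q(\tilde f^n),w^2\rangle\le C$. Hence $\|f^n_t\|_2\le C_T\sqrt n$, and so $\|f^n_t-\tilde f^n_t\|_1\le C_Tn^{-1/2}$.

The added mass is $O(n^{-1/2})$. By Lemma 4(c) and (11), the measures $f_0+\int_0^tQ^+(\tilde f^n_s)\,ds$ are uniformly integrable in $L^1(\pi)$. Together with the energy bound, this makes $\{f^n_t\}_n$ relatively weakly compact. By (11), the paths $f^n$ are equicontinuous in $L^1(\pi)$ up to an error $O(n^{-1/2})$.

Along a diagonal subsequence we thus have $\tilde f^n_t\rightharpoonup f_t$ for every $t$, and $f$ inherits (11). Also $\tilde f^n_t\otimes\tilde f^n_t\rightharpoonup f_t\otimes f_t$, since these products are uniformly integrable, tight, and converge on rectangles.

For bounded $\phi$, the contribution of $\{w,w_*\le\ell\}$ to $\langle Q(\tilde f^n_t),\phi\rangle$ therefore converges boundedly. The rest is $O(\ell^{-k}\|\tilde f^n_t\|_{k+a})$. So $f$ is a solution.

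Since $k+a>1$, (11) also gives $\int_\tau^t\|f_s\|_1ds=\int_\tau^t\mathcal E(s)\,ds$ for all $\tau<t$. Both integrands are left-continuous and agree at $0$, so they are equal. Theorem 1 is proved. ∎

## 4. Coercivity below the energy and proof of Theorem 2

Moments of order $k<1$ are produced by collisions at high energy, so (6) has no direct analogue there. We recover dissipation by coupling the positive and negative parts of the energy measure $wh$.

For $\ell\ge1$, $\delta,\varepsilon\in(0,1)$, $\kappa>0$ and $0<\theta\le\frac12\min(1,a)$, put
$$\zeta=\max(w,\ell)^{-\theta},\qquad\Omega=w^a\zeta,\qquad\chi=1_{\{I<\delta w\}},\qquad\mathcal T(s)=\int_{w>s}w\,dh,$$
$$N(h)=\int(1+\varepsilon\chi)\,\zeta w\,d|h|+\kappa\int_\ell^\infty|\mathcal T(s)|\,s^{-1-\theta}ds .$$
Note that $\Omega$ is increasing in $w$. Norms built from tail integrals were used for coagulation equations by Fournier and Laurençot [12]. Combining an overlap estimate with small Lyapunov corrections is in the spirit of [13].

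**Proposition 6.** *Assume (H) and (P). There are $\delta,\varepsilon,\kappa,\theta,c,C$, depending only on $B$ and $A$ and not on $\ell$, with the following property. If two solutions lie in $\mathcal K_A$ on $[0,T]$ and $\|f_t\|_1-\|g_t\|_1$ is constant, then $N(h_t)$ is absolutely continuous and*
$$\tfrac d{dt}N(h)+c\int\Omega w\,d|h|\le C\big(\ell^a+\ell^\theta\|p\|_{1+a-\theta}\big)N(h).\tag{12}$$

*Proof.*

**Step 1: reduction to a jump process.** Let $e=\langle h_t,w\rangle$, which is constant. Write $\mathcal T(s)=e-\int_{w\le s}w\,dh$. With $e$ fixed, this formula makes $N$ convex and Lipschitz for $\|\cdot\|_{1-\theta}$. By (8), the chain rule applies. For a.e. $t$ we have $\|h\|_{1+a-\theta}+\|p\|_{1+a-\theta}<\infty$ and
$$\tfrac d{dt}N(h)=\langle L_ph,w\psi\rangle,\qquad\psi=\psi_0+\varepsilon\psi_1+\kappa\psi_2.$$
Here $\mathfrak s$ is a Borel version of $\operatorname{sgn}h$, and
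$$\psi_0=\mathfrak s\zeta,\qquad\psi_1=\mathfrak s\zeta\chi,\qquad\psi_2=-\int_{\max(w,\ell)}^\infty\operatorname{sgn}\mathcal T(s)\,s^{-1-\theta}ds.$$
Thus $|\psi|\le(2+\kappa/\theta)\zeta$. Moreover $\psi_2$ is $1$-Lipschitz for the pseudodistance $d(x,z)=|\zeta(x)-\zeta(z)|/\theta$.

Pairs with $w<4w_*$ contribute at most $C'\|p\|_{1+a-\theta}\|h\|_0$. Here $C'$ depends on the parameters but not on $\ell$. For $w\ge4w_*$ we use
$$\Delta(w\psi)=w'\big(\psi(x')-\psi(x)\big)+w_*'\big(\psi(y')-\psi(x)\big)+w_*\big(\psi(x)-\psi(y)\big).$$
The last term contributes at most $C'\ell^{-\theta}\|h\|_a$. Put $\mu=wh$ and
$$J_x=\int_{w_*\le w/4}\int\frac{w'\delta_{x'}+w'_*\delta_{y'}}{w}\,B\,d\omega\,p(dy),\qquad\mathcal G\psi(x)=\int\big(\psi(z)-\psi(x)\big)J_x(dz).$$
We have shown that
$$\tfrac d{dt}N(h)\le\int\mathcal G\psi\,d\mu+C'\ell^{-\theta}\|h\|_a+C'\|p\|_{1+a-\theta}\|h\|_0.\tag{13}$$

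**Step 2: properties of $J$.** Write $u=w(z)/w(x)$. Each jump has $u\le1+w_*/w\le5/4$. There are constants $c_0,C_0,w_0$ and a function $\eta(\delta)$ tending to $0$ with $\delta$, all depending only on $B$ and $A$, such that:

* **(J1)** $\int u^{-1}dJ_x\le C_0w^a$ and $\int|\zeta(z)-\zeta(x)|\,J_x(dz)\le C_0\theta\,\Omega(x)$.
* **(J2)** $J_x(\{\chi=1\})\le\eta(\delta)w^a$.
* **(J3)** If $w\ge w_0$, then $J_x(Z)\ge c_0w^a$ and $\int\log u\,dJ_x\le-2c_0w^a$.

The first bound in (J1) is immediate. For the second, $\zeta(z)/\zeta(x)$ lies between $1$ and $u^{-\theta}$, and $u|u^{-\theta}-1|\le\theta$ on $(0,5/4]$.

For (J2), $\chi(x')=1$ forces $r(1-R)<\delta W/E\le10\delta$, and similarly for $y'$. Uniform integrability then applies.

For (J3), the smaller of $w',w'_*$ is at most $\frac58w$. So (2) and Lemma 4(a) give $J_x(\{u\le5/8\})\ge cw^a$ for $w\ge8A^2$. On the other hand, $\int\log^+u\,dJ_x\le Cw^{a-1}$.

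We also need an overlap estimate. Write $\bar w=w(\bar x)$.

* **(J4)** Given $\delta$ and $\Lambda\ge1$, there are $c_1,w_1>0$, depending only on $B,A,\delta,\Lambda$, such that $(J_x\wedge J_{\bar x})(Z)\ge c_1w^a$ whenever $w_1\le\bar w\le w\le\Lambda\bar w$ and $\chi(x)=\chi(\bar x)=0$.

To prove it, let $\mathsf U$ be the uniform probability measure on
$$\mathcal R=\big\{|v'|\le\delta\sqrt{\bar w}/20,\ \ \delta\bar w/20\le I'\le\delta\bar w/10\big\}.$$
Fix $y$ with $w_*\le2A^2$. For large $w_1$ we have $|V|^2\le2w$ and
$$E-|V|^2=I+I_*-v\cdot v_*\ge\delta w-2\sqrt{ww_*}\ge\delta w/2.$$
On $\mathcal R$ we have $|v'|^2+2|v'||V|+I'\le\delta w/4$. Thus $E$, $I'$ and $E-|v'-V|^2-I'$ are all comparable to $\bar w$ on $\mathcal R$. Since $|\mathcal R|$ is a constant multiple of $\bar w^{5/2}$, the measure (3) dominates $c_2\mathsf U$ for some $c_2=c_2(\alpha,\delta,\Lambda)>0$. The same computation applies to $(\bar x,y)$.

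By (P), choose $\beta_0>0$ such that every set $\{\beta_{x,y}<\beta_0\}$ has $d\omega$-measure at most $c_2/3$. By the injectivity in Lemma 4(b), each of $\Gamma_{x,y}$ and $\Gamma_{\bar x,y}$ dominates $\beta_0(\bar w/8)^ac_2\mathsf U$ on a set of $\mathsf U$-measure at least $2/3$. These two sets intersect in $\mathsf U$-measure at least $1/3$. On $\mathcal R$, the weights $w'/w$ and $w'/\bar w$ are at least $\delta/(20\Lambda)$. Integrating in $y$ and using (2) proves (J4).

**Step 3: the coupling.** Let $o=(0,0)$, the only point where $w=1$. Note that $J_o=0$. Add a multiple of $\delta_o$ to the lighter of $\mu^+,\mu^-$ so that the masses agree. Couple the images of these two measures under $w$ monotonically, by quantiles. Lift this by disintegration to a coupling $\Pi(dx,d\bar x)$. Then
$$\int\mathcal G\psi\,d\mu=\int X\,d\Pi,\qquad X=X_0+\varepsilon X_1+\kappa X_2,\qquad X_i=\mathcal G\psi_i(x)-\mathcal G\psi_i(\bar x).$$
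The integrals converge because $|\mathcal G\psi|\le C'\Omega$.

For each $s\ge1$, the events $\{w>s\}$ and $\{\bar w>s\}$ are nested up to $\Pi$-null sets, and their masses differ by $\mathcal T(s)$. Hence
$$\int d(x,\bar x)\,d\Pi=\int_\ell^\infty|\mathcal T(s)|s^{-1-\theta}ds=\int\big(\psi_2(x)-\psi_2(\bar x)\big)d\Pi .$$
So the following hold for $\Pi$-a.e. pair:
$$\psi_2(x)-\psi_2(\bar x)=d(x,\bar x);\qquad\mathfrak s(x)=1\text{ or }x=o;\qquad\mathfrak s(\bar x)=-1\text{ or }\bar x=o.\tag{14}$$
These relations are unchanged if we swap $x,\bar x$ and change the signs of $\mathfrak s$ and $\psi_2$. To bound $X$ we may therefore assume $w\ge\bar w$. Write $\Omega=\Omega(x)\ge\Omega(\bar x)$.

By (14),
$$\mathcal G\psi_0(x)=\int(\zeta-\zeta(x))\,dJ_x-\int(1-\mathfrak s)\zeta\,dJ_x,$$
$$-\mathcal G\psi_0(\bar x)=\int(\zeta-\zeta(\bar x))\,dJ_{\bar x}-\int(1+\mathfrak s)\zeta\,dJ_{\bar x}.$$
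Since $2\zeta\ge\zeta(x)$ on the support of $J_x$, (J1) gives
$$X_0\le2C_0\theta\,\Omega-\zeta(x)(J_x\wedge J_{\bar x})(Z).$$
Similarly, (14), (J1) and (J2) give
$$X_1\le2\big(C_0\theta+\eta(\delta)\big)\Omega-\chi(x)\zeta(x)J_x(Z)-\chi(\bar x)\zeta(\bar x)J_{\bar x}(Z).$$
By (J1), $|\mathcal G\psi_2(z)|\le C_0\Omega(z)$ for all $z$. So $X_2\le2C_0\Omega$.

For distant pairs, $X_2$ is negative. Put $q=\max(\bar w,\ell)$ and suppose $w\ge\max(\Lambda q,w_0)$. By (14),
$$\begin{aligned}\psi_2(z)-\psi_2(x)&\le d(z,\bar x)-d(x,\bar x)\\&\le\frac{w^{-\theta}-w(z)^{-\theta}}\theta+\frac2\theta\big(w(z)^{-\theta}-q^{-\theta}\big)_+\\&\le w^{-\theta}\Big(\log u+2(q/w)^{1-\theta}u^{-1}\Big).\end{aligned}$$
The last line uses $1-u^{-\theta}\le\theta\log u$, and $s^{1-\theta}-s\le\theta$ with $s=w(z)/q$. Also $\Omega(\bar x)\le q^{a-\theta}\le\Lambda^{-a/2}\Omega$. By (J1) and (J3),
$$X_2\le\big(-2c_0+2C_0\Lambda^{-1/2}+C_0\Lambda^{-a/2}\big)\Omega\le-c_0\Omega,$$
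once $\Lambda=\Lambda(B,A)$ is fixed large enough.

**Step 4: choice of parameters.** Let $w>w_2:=\Lambda\max(w_0,w_1,\ell)$. The bounds above, with (J3) and (J4), give
$$\frac X\Omega\le4C_0\theta+2\varepsilon\eta(\delta)+\begin{cases}-c_0\kappa&\text{if }w\ge\Lambda\bar w,\\2C_0\kappa-c_0\varepsilon\Lambda^{-a}&\text{if }w<\Lambda\bar w,\ \chi(x)+\chi(\bar x)\ge1,\\2C_0\kappa-c_1&\text{if }w<\Lambda\bar w,\ \chi(x)=\chi(\bar x)=0.\end{cases}$$
Choose the parameters in the following order.

1. Set $\kappa_0=c_0\Lambda^{-a}/(2C_0+c_0)$.
2. Choose $\delta$ with $2\eta(\delta)\le c_0\kappa_0/4$. This fixes $c_1$ and $w_1$.
3. Choose $\varepsilon$ so small that $\kappa:=\kappa_0\varepsilon$ satisfies $(2C_0+c_0)\kappa\le c_1$.
4. Choose $\theta$ with $4C_0\theta\le c_0\kappa/4$.

Each of the three cases is then at most $-c_0\kappa$. Hence $X\le-\frac12c_0\kappa\,\Omega$ for $w>w_2$.

For $w\le w_2$ we have $X\le C\Omega\le C\ell^a\zeta(x)$. If $x=o$, then $\bar x=o$ and $X=0$. So in all cases $X\le F(x)+F(\bar x)$, where $F=(C\ell^a\zeta-c\,\Omega)1_{Z\setminus\{o\}}$ with $C\ge c$. Therefore
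$$\int\mathcal G\psi\,d\mu\le\int(C\ell^a\zeta-c\,\Omega)\,d|\mu|.$$

It remains to treat the error terms in (13). Since $\ell^{-\theta}\le w^\theta\zeta$, we have $\|h\|_0\le\ell^\theta N(h)$ and
$$C'\ell^{-\theta}\|h\|_a\le C'\int w^{\theta-1}\Omega\,d|\mu|\le\frac c2\int\Omega\,d|\mu|+CN(h).$$
This proves (12). ∎

**Proof of Theorem 2.** Suppose two solutions have the same datum and the same profile. Apply (12) with $\ell=1$ on any interval $[0,T]$. The coefficient is integrable by (8), so Gronwall's lemma gives $h=0$. With Theorem 1, this proves part 1.

For part 2, fix $t\in(0,1]$ and take $\ell=t^{-1/a}$. By (1),
$$\int_0^t\big(\ell^a+\ell^\theta\|p_s\|_{1+a-\theta}\big)ds\le1+C\ell^\theta t^{\theta/a}\le C.$$
Also $\ell^\theta N(h_0)\le C\|h_0\|_1$. With $\tilde\zeta=\ell^\theta\zeta=\min(1,(\ell/w)^\theta)$, inequality (12) yields
$$\sup_{s\le t}\int w\tilde\zeta\,d|h_s|+\int_0^t\!\int w^{1+a}\tilde\zeta\,d|h_s|\,ds\le C\|h_0\|_1.$$
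Now $w\tilde\zeta\ge1$ and $\tilde\zeta(1+tw^a)\ge1$. Hence
$$\sup_{s\le t}\|h_s\|_0+\int_0^t\|h_s\|_a\,ds+\frac1t\int_0^t\|h_s\|_1\,ds\le C\|h_0\|_1.$$

Choose $s\in[t/2,t]$ with $\|h_s\|_1\le C\|h_0\|_1$. Integrate (5) with $k=1$ over $[s,t]$, where $\|p\|_{1+a}\le C/t$. This gives $\|h_t\|_1\le C\|h_0\|_1$. Iteration covers $t>1$. ∎

## 5. Proof of Theorem 3

Constants may now depend on $M$, which is a stationary solution by (R). Fix a small ball around $\mathbf m(M)$ on which mass and temperature are bounded below. Call a conservative solution *admissible* if it is a density and $\mathbf m(f_0)$ lies in this ball.

For $t\ge1$, admissible solutions have uniformly bounded moments of every order. Moreover $\int E\,f_t(dy)\ge cw$ and $\int E^2f_t(dy)\le Cw^2$. The Paley–Zygmund inequality gives
$$\nu_{f_t}\ge cw^a\qquad(t\ge1).\tag{15}$$

Let $h$ be the difference of two admissible solutions. For $t\ge1$, $T>0$ and $k>1$, (6) gives
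$$\sup_{[t,t+T]}\|h\|_k+\int_t^{t+T}\|h_s\|_{k+a}\,ds\le C_{k,T}\|h_t\|_k,\qquad\|h_{t+T}\|_j\le C_{j,k,T}\|h_t\|_k\ \text{ for all }j.\tag{16}$$
The second bound follows by applying the first repeatedly on subintervals.

We use the Dunford–Pettis theorem [14, VI.8]: a weakly compact operator on $L^1$ maps weakly convergent sequences to norm convergent ones. In particular, the square of such an operator is compact.

We also recall the collision invariants. By (P), $B>0$ a.e. Use the coordinates $(v,w)$, which range over a convex set.

* If $\varphi\in L^1_{\rm loc}$ and $\Delta\varphi=0$ a.e., then $\varphi(x)+\varphi(y)$ is a function of $x+y$. So $\nabla\varphi(x)=\nabla\varphi(y)$ as distributions, and $\varphi$ is affine.
* If $0\le G\in L^1_{\rm loc}$ is nonzero and $G(x)G(y)=G(x')G(y')$ a.e., then likewise $\nabla G\otimes G=G\otimes\nabla G$. So $G$ is the exponential of an affine function.

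### 5.1 The linearized flow

The idea of transferring the gap from $L^2$ to weighted $L^1$ is due to Mouhot [10]. Here we carry it out using weak compactness.

Let $L=L_M$. The form $\mathcal D$ on its maximal domain in $L^2(M)$ is densely defined, and closed by Fatou's lemma. It defines a self-adjoint operator $\mathcal L\le0$ whose kernel is spanned by $1,v,w$. For $\varphi\in L^2(M)$ and bounded $\phi$, (R) gives
$$\langle L(M\varphi),\phi\rangle=-\frac14\int\Delta\varphi\,\Delta\phi\,d\Sigma=\langle L(M\phi),\varphi\rangle.$$
Since $|L(M\phi)|\le C_\phi w^aM$, bounded functions belong to $D(\mathcal L)$. Also $M\mathcal L\varphi=L(M\varphi)$ on $D(\mathcal L)$.

The space $M\cdot L^2(M)$ embeds continuously and densely in every $L^1_k$. By (6), the formula $\mathsf S_t(M\varphi)=Me^{t\mathcal L}\varphi$ therefore extends to a $C_0$-semigroup on $L^1_2$. Its orbits satisfy (16) for all $t\ge0$. By (4) and closedness, its generator equals $L$ on $L^1_{2+a}$.

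Let $\mathsf Ph$ be the element of $M\cdot\operatorname{span}(1,v,w)$ with $\mathbf m(\mathsf Ph)=\mathbf m(h)$. Then $\mathsf{PS}_t=\mathsf S_t\mathsf P=\mathsf P$.

**Lemma 7.** *We have $\lambda_*>0$, and $\|\mathsf S_t-\mathsf P\|_{L^1_2\to L^1_2}\le C_\lambda e^{-\lambda t}$ for every $\lambda<\lambda_*$.*

*Proof.* Put $\nu=\nu_M$, $\nu_0=\operatorname{ess\,inf}\nu>0$, and
$$Kh=Lh+\nu h=\iint(\Gamma_{x,y}+\Gamma_{y,x})\,h(dx)M(dy)-\nu_hM.$$
Then $\|Kh\|_3\le C\|h\|_{3+a}$. By Lemma 4(c),
$$\int_S|Kh|\le o(1)\,\|h\|_a\quad\text{as }|S|\to0.\tag{17}$$
For $T>1$,
$$\mathsf S_T=e^{-(T-1)\nu}\mathsf S_1+\int_1^Te^{-(T-s)\nu}K\mathsf S_s\,ds.$$
By (16) and (17), the integral maps the unit ball of $L^1_2$ into a uniformly integrable set that is bounded in $L^1_3$. Thus $\mathsf S_T-\mathsf P=\mathsf R+\mathsf W$, where $\|\mathsf R\|\le Ce^{-\nu_0T}$ and $\mathsf W$ is weakly compact.

For $|z|>\|\mathsf R\|$, the operator $(z-\mathsf R)^{-1}\mathsf W$ has compact square. So $z-(\mathsf S_T-\mathsf P)$ is Fredholm of index zero. If such a $z$ is in the spectrum, there is a nonzero functional $\xi$ with
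$$\xi\big((\mathsf S_{nT}-\mathsf P)h\big)=z^n\xi(h)\qquad\text{for all }h\text{ and }n\ge1.$$
Choose $h\in M\cdot L^2(M)$ with $\xi(h)\ne0$. By the spectral theorem, the left side tends to $0$ and is $O(e^{-\lambda_*nT})$. Hence $|z|<1$ and $|z|\le e^{-\lambda_*T}$.

Taking $T$ large, the spectral radius formula gives the asserted decay for some $\lambda_1>0$, and also for every $\lambda<\min(\lambda_*,\nu_0)$.

Pair the decay estimate for $M\varphi$ with $\varphi$, for bounded $\varphi$. This shows that the spectral measure of $\varphi$ does not charge $(-\lambda_1,0)$. By density, $\lambda_*\ge\lambda_1>0$.

Finally, take sets $S\subset\{\nu<\nu_0+\epsilon\}$ inside a fixed bounded set, with $0<|S|\to0$. By (17), $\mathcal D(1_S)\le(\nu_0+\epsilon+o(1))\int_SM$. The projection of $1_S$ onto the kernel has squared norm $O((\int_SM)^2)$. Hence $\lambda_*\le\nu_0$. ∎

### 5.2 Uniform approach to equilibrium

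**Lemma 8.** *If the $f^j$ are admissible and $t_j\to\infty$, then $\{f^j_{t_j}\}$ is relatively compact in every $L^1_k$.*

*Proof.* Duhamel's formula reads
$$f_t=e^{-\int_\tau^t\nu_f}f_\tau+\int_\tau^te^{-\int_s^t\nu_f}\,Q^+(f_s)\,ds.\tag{18}$$
By Lemma 4(c), the functions $Q^+(f^j_s)$, $s\ge1$, are uniformly integrable and tight. By (15) and (18) with $\tau=1$, the sequence $u^j_s=f^j_{t_j-s}$ is relatively weakly compact for each $s\ge0$. These paths are uniformly Lipschitz in $L^1$. So a subsequence converges weakly for every $s$, and so do its tensor squares.

The frequencies $\nu_{u^j_s}$ then converge pointwise. The operator
$$F\mapsto\iint_{W\le\ell}\Gamma_{x,y}F(x,y)\,dx\,dy$$
is weakly compact from $L^1(Z^2)$ to $L^1(Z)$. By the Dunford–Pettis theorem and the moment bounds, $Q^+(u^j_s)$ converges strongly.

Now apply (18) on $[t_j-T,t_j]$. The integral converges in $L^1$ by dominated convergence, and the first term is $O(e^{-cT})$. Since $T$ is arbitrary, the subsequence $f^j_{t_j}$ is Cauchy in $L^1$. The moment bounds give convergence in every $L^1_k$. ∎

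**Lemma 9.** *For each $\epsilon>0$ there are $\epsilon'>0$ and $T_*$ such that every admissible solution with $|\mathbf m(f_0)-\mathbf m(M)|\le\epsilon'$ satisfies $\|f_t-M\|_2<\epsilon$ for some $t\in[1,T_*]$.*

*Proof.*

**Step 1: truncated entropies.** The entropy of $f_t$ may be infinite for all $t$, so we truncate it. Let $f$ be admissible, $t\ge1$, $G=f_t/M$ and $\phi_n=\min(\log^+G,n)$. We claim that, uniformly in $n$,
$$\int GG_*\,\phi_n(x')\,d\Sigma\le C+\frac12\int\nu_ff\phi_n.\tag{19}$$

For $\Lambda>1$ let $S=\{G>\Lambda e^{2w/\Theta}\}$. Since $Me^{2w/\Theta}\ge cI^\alpha e^{w/(2\Theta)}$, the set $\{Me^{2w/\Theta}\le1\}$ has finite measure. Therefore
$$|S|\le|\{Me^{2w/\Theta}\le\Lambda^{-1/2}\}|+\Lambda^{-1/2}\|f\|_0\to0$$
as $\Lambda\to\infty$, uniformly in $f$. Split the integral in (19) into three parts.

* Where $G'\ge(GG_*)^2$, the integrand is at most $\sqrt{G'}\log^+G'\le G'$. By (R), $\int G'd\Sigma=\int G\,d\Sigma\le C$.
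* Where $x'\notin S$, we have $\phi_n(x')\le\log\Lambda+2W/\Theta$. The contribution is at most $C_\Lambda$.
* Elsewhere, $x'\in S$ and $\phi_n(x')\le2\phi_n(x)+2\phi_n(y)$. By Lemma 4(c), the contribution is $o(1)\int w^af\phi_n$ as $\Lambda\to\infty$.

By (15), fixing $\Lambda$ large proves (19).

Let $H_n(f)=\int M\Phi_n(G)$, where $\Phi_n(s)=\int_0^s\min(\log^+\tau,n)\,d\tau$. Then $0\le H_n(f)\le\int f\phi_n\le Cn$. The chain rule, (19) and (15) give
$$\tfrac d{dt}H_n\le C-\frac12\int\nu_ff\phi_n\le C-cH_n.\tag{20}$$
Hence $H_n(f_t)\le Cne^{-ct}+C$, with constants independent of $n$.

**Step 2: a limit with finite entropy.** Suppose the lemma fails. Then there are admissible $f^j$ with $\mathbf m(f^j_0)\to\mathbf m(M)$ and $\|f^j_t-M\|_2\ge\epsilon$ on $[1,2j]$. By Lemma 8, Theorem 2 and the moment bounds, a subsequence of $f^j_{j+t}$ converges in $L^1_2$, for every $t\ge0$, to a conservative solution $g_t$. It satisfies
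$$\mathbf m(g_t)=\mathbf m(M),\qquad\|g_t-M\|_2\ge\epsilon,\qquad\sup_{n,t}H_n(g_t)<\infty.$$

From now on $G=g/M$. By (19), (20), monotone convergence and $G\log^-G\le1$, the function
$$GG_*\big(\log^+G'+\log^+G'_*+\log^-G+\log^-G_*\big)\tag{21}$$
is integrable for $d\Sigma\,dt$ on each interval $[1,T]$.

Let $\Psi_n\ge0$ be the primitive of $\max(-n,\min(\log s,n))$ that vanishes at $1$, and put $\psi_n=\Psi_n'(G)$. The chain rule and (R) give
$$\frac12\int_1^T\!\!\int(GG_*-G'G'_*)_+\,(-\Delta\psi_n)\,d\Sigma\,dt\le\int M\Psi_n(g_1/M)\le C.$$
The integrand is bounded below by minus (21). Fatou's lemma yields $\int_1^\infty D(g_t)\,dt<\infty$, where
$$D(g)=\int(GG_*-G'G'_*)_+\log\frac{GG_*}{G'G_*'}\,d\Sigma .$$

Choose $t_j\to\infty$ with $D(g_{t_j})\to0$. By Lemma 8, a subsequence of $g_{t_j}$ converges in $L^1_2$ and a.e. to some $g_\infty$. By Fatou's lemma, $D(g_\infty)=0$. By (R), $G=g_\infty/M$ then satisfies $GG_*=G'G'_*$ a.e. So $g_\infty$ is a Maxwellian with the invariants of $M$, that is, $g_\infty=M$. This contradicts $\|g_t-M\|_2\ge\epsilon$. ∎

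### 5.3 Conclusion

Fix $\lambda\in(0,\lambda_*)$. By Lemma 7, choose $T$ with $\|\mathsf S_T-\mathsf P\|\le\frac12e^{-\lambda T}$. For admissible $f,g$ and $t\ge1$, write $\partial_th=Lh+L_{p-M}h$. Duhamel's formula, (4) and (16) give
$$\|h_{t+T}-\mathsf S_Th_t\|_2\le C\sup_{[t,t+T]}\|p-M\|_{2+a}\ \|h_t\|_2 .$$
Apply (16) to $f-M$ and $g-M$, and interpolate with the bounded moment of order $2+2a$. The supremum is then at most $C(\|f_t-M\|_2+\|g_t-M\|_2)^{1/2}$. So there is $\epsilon_0>0$ such that
$$\|f_t-M\|_2,\ \|g_t-M\|_2\le\epsilon_0\quad\Longrightarrow\quad\|h_{t+T}\|_2\le e^{-\lambda T}\|h_t\|_2+C|\mathbf m(h_0)|.\tag{22}$$

First apply (22) with one of the two solutions equal to $M$, starting at the time given by Lemma 9. Take $\epsilon$ and then $\epsilon'$ small enough. By induction and (16), every solution covered by Lemma 9 stays within $C(\epsilon+\epsilon')\le\epsilon_0$ of $M$ for all $t\ge T_*$. We may assume $T_*\ge2$.

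Now let $f,g$ be as in Theorem 3, and suppose $|\mathbf m(h_0)|\le\epsilon'$. By Theorem 2, (10) and (16),
$$\sup_{t\le T_*}\|h_t\|_1+\|h_{T_*}\|_2\le C\|h_0\|_1 .$$
Iterate (22) from $T_*$, and use (16) between the iteration times. This gives
$$\|h_t\|_1\le Ce^{-\lambda t}\|h_0\|_1+C|\mathbf m(h_0)|\qquad(t\ge0).$$

If instead $|\mathbf m(h_0)|>\epsilon'$, conservation gives $\|h_t\|_1\le2\|M\|_1+|\mathbf m(h_0)|\le C|\mathbf m(h_0)|$. Theorem 3 is proved. ∎

## References

1. I. M. Gamba, M. Pavić-Čolić, *On the Cauchy problem for Boltzmann equation modeling a polyatomic gas*, J. Math. Phys. 64 (2023); arXiv:2005.01017.
2. R. Alonso, M. Čolić, I. M. Gamba, *The Cauchy problem for Boltzmann bi-linear systems: the mixing of monatomic and polyatomic gases*, J. Stat. Phys. 191 (2024); arXiv:2304.06005.
3. R. Alonso, M. Čolić, *Boltzmann framework for polyatomic gases: review on well-posedness, higher integrability and physical relevance*, arXiv:2502.20308.
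4. R. Alonso, M. Čolić, *Regularity theory for the space homogeneous polyatomic Boltzmann flow*, arXiv:2510.10523.
5. R. Duan, Z. Li, *Global bounded solutions to the Boltzmann equation for a polyatomic gas*, arXiv:2210.05191.
6. G. Ko, S. Son, *Global stability of the Boltzmann equation for a polyatomic gas with initial data allowing large oscillations*, arXiv:2407.13192.
7. S. Mischler, B. Wennberg, *On the spatially homogeneous Boltzmann equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999), 467–501.
8. X. Lu, C. Mouhot, *On measure solutions of the Boltzmann equation*, part I, J. Differential Equations 252 (2012), 3305–3363; part II, ibid. 258 (2015).
9. X. Lu, B. Wennberg, *Solutions with increasing energy for the spatially homogeneous Boltzmann equation*, Nonlinear Anal. Real World Appl. 3 (2002), 243–258.
10. C. Mouhot, *Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials*, Comm. Math. Phys. 261 (2006), 629–672.
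11. L. Arkeryd, *On the Boltzmann equation I, II*, Arch. Rational Mech. Anal. 45 (1972), 1–34.
12. N. Fournier, Ph. Laurençot, *Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels*, J. Funct. Anal. 233 (2006), 351–379.
13. M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011), 109–117.
14. N. Dunford, J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
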